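\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Energy-critical NLKG with large charge]{Scattering for the focusing energy-critical Klein-Gordon equation with large charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complex-valued solutions of the focusing quintic Klein-Gordon equation in three space dimensions, without symmetry. We prove the dichotomy between scattering and finite time blowup whenever the energy minus the absolute value of the charge is less than the energy of the Aubin-Talenti function. The energy itself may be arbitrarily large. The space-time bound is independent of the charge, and hence uniform in the speed of light. The proof is by concentration compactness, with the wave equation at small scales and the Schr\"odinger equation at large scales. The minimal counterexample may have infinite charge, and we remove this obstacle by an interaction Morawetz estimate between charge and momentum.
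\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behavior of solutions $u:\R\times\R^3\to\mathbb{C}$ to
\begin{equation}\label{KG}
u_{tt}-\Delta u+u=f(u),\qquad f(u):=|u|^4u,
\end{equation}
with data $(u_0,u_1)\in H^1\times L^2$. The energy and the charge
\[
E=\int\Big\{\frac{|u_t|^2+|\nabla u|^2+|u|^2}{2}-\frac{|u|^6}{6}\Big\}dx,\qquad Q=-\Im\int\bar uu_t\,dx
\]
are conserved. Let $W=(1+|x|^2/3)^{-1/2}$, which solves $-\Delta W=W^5$, and put
\[
J(g):=\tfrac12\|\nabla g\|_2^2-\tfrac16\|g\|_6^6,\qquad E_W:=J(W)=\tfrac13\|\nabla W\|_2^2 .
\]

The splitting of solutions below a ground state into global and blowup ones goes back to Payne and Sattinger \cite{PS}. Kenig and Merle proved the scattering/blowup dichotomy below $E_W$ for the energy-critical wave equation \cite{KM2}, and for the Schr\"odinger equation with radial data \cite{KM1}. Su and Zhao \cite{SZ} recently proved Schr\"odinger scattering in three dimensions without symmetry. For \eqref{KG}, Ibrahim, Masmoudi and Nakanishi \cite{IMN} obtained the dichotomy under the condition $E<E_W$.

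For complex solutions this condition is restrictive, because $E$ contains the rest energy of the charge. The function $v:=e^{it}u$ solves
\begin{equation}\label{V}
\mathcal Lv:=v_{tt}-2iv_t-\Delta v=f(v),
\end{equation}
and
\[
E-Q=\cE(v,v_t):=J(v)+\tfrac12\|v_t\|_2^2 .
\]
It is $\cE$, and not $E$, that stays bounded in the nonrelativistic limit. That limit was studied for energy-subcritical powers in \cite{MNO,MN,N02}. Also for subcritical powers, Ohta and Todorova \cite{OT} used the charge to prove blowup of radial solutions near standing waves. To our knowledge, the energy-critical dichotomy has not been known in terms of $E-|Q|$. Our main result is the following.

\begin{thm}\label{main}
Let $(u_0,u_1)\in H^1\times L^2$ satisfy $E-|Q|<E_W$. Then $\|\nabla u_0\|_2\ne\|\nabla W\|_2$, and the following hold.
\begin{enumerate}
\item[(i)] If $\|\nabla u_0\|_2<\|\nabla W\|_2$, then $u$ is global and scatters in $H^1\times L^2$ as $t\to\pm\infty$. Moreover,
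\[
\|P_{\le1}u\|_{L^5_tL^{30}_x}+\|P_{>1}u\|_{L^5_tL^{10}_x}\le C(E-|Q|).
\]
\item[(ii)] If $\|\nabla u_0\|_2>\|\nabla W\|_2$, then $u$ blows up in finite time in both time directions.
\end{enumerate}
\end{thm}

For real data, $Q=0$ and we recover the result of \cite{IMN}. On the other hand, the data $u_0=\lambda^{-1/2}\phi(\cdot/\lambda)$, $u_1=-iu_0$ have $E-Q=J(\phi)$, while $E\to\infty$ as $\lambda\to\infty$. We deduce (i) from the next statement, which allows infinite charge and any speed of light $c$.

\begin{thm}\label{unif}
For each $E_*<E_W$ there is $C(E_*)$ with the following property. Let $c>0$ and $(v_0,v_1)\in\dot H^1\times L^2$ satisfy
\[
J(v_0)+\tfrac1{2c^2}\|v_1\|_2^2\le E_*,\qquad\|\nabla v_0\|_2<\|\nabla W\|_2 .
\]
Then the solution of $c^{-2}v_{tt}-2iv_t-\Delta v=f(v)$ with these data is global, and
\[
\|P_{\le c}v\|_{L^5_tL^{30}_x}+c^{1/5}\|P_{>c}v\|_{L^5_tL^{10}_x}\le C(E_*).
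\]
\end{thm}

The threshold is sharp, since $W$ is a static solution for every $c$. The substitution $v\mapsto c^{1/2}v(c^2t,cx)$ reduces the theorem to $c=1$.

We follow the concentration compactness method \cite{Bou,KM1,KM2}. As Nakanishi \cite{N08} showed in the mass-critical case, uniform Klein-Gordon bounds contain the corresponding Schr\"odinger bounds. We treat large scales by embedding Schr\"odinger solutions, as Killip, Stovall and Visan \cite{KSV} did. Here we use the theorem of the preprint \cite{SZ} as a black box. At small scales we need the theorem of \cite{KM2} for complex solutions, which we prove in \S\ref{S:wave} along the lines of that paper.

The main difficulty is the remaining unit scale. The minimal solution is only known to lie in $\dot H^1\times L^2$. Its momentum is therefore undefined, and it cannot be brought to rest by a Lorentz boost. We use a frequency-localized interaction Morawetz estimate, a tool from \cite{CKSTT,KV12}. Controlling the focusing term by a weighted Sobolev inequality, for a weight that is quadratic at short range and linear at long range, is an idea of \cite{SZ}. For \eqref{V} the current differs from the momentum, so the estimate is not monotone. We show that the defect is bounded independently of the radius of the weight, and this forces the charge to be finite. A virial identity orthogonal to the momentum, as in Pausader \cite{Pau}, then gives a contradiction. Part (ii) combines the virial identity with a weighted form of Levine's concavity argument \cite{Lev}.

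\subsection{Notation}
We use the usual homogeneous Littlewood-Paley operators $P_N$, $P_{\le N}$, $P_{>N}$, and write $P=P_{\le1}$, $P^\perp=1-P$, $\omega=\lr{\nabla}$ and $\vec v=(v,v_t)$. Let $\cH=\dot H^1\times L^2$. We also use the weaker norm
\[
\|(v_0,v_1)\|_\cK:=\|\nabla v_0\|_2+\|\nabla\omega^{-1}v_1\|_2 .
\]
On a time interval $I$ we set $\|F\|_{\cN(I)}:=\|\nabla\omega^{-1}F\|_{L^1L^2}$ and
\begin{align*}
\|v\|_{S(I)}&:=\big\|\,\|\nabla Pv\|_{30/11}+\|P^\perp v\|_{30/11}+\|P^\perp v\|_{10}\big\|_{L^5(I)},\\
\|v\|_{Z(I)}&:=\|Pv\|_{L^5L^{30}}+\|P^\perp v\|_{L^5L^{10}}\lesssim\|v\|_{S(I)} .
\end{align*}
Finally, $\cA(E_*)$ is the set of $(v_0,v_1)\in\cH$ with $\cE\le E_*$ and $\|\nabla v_0\|_2<\|\nabla W\|_2$.

\section{Basic estimates and identities}

\subsection{Linear estimates}
The solution of $\mathcal Lv=F$ with data $(v_0,v_1)$ is
\begin{equation}\label{duh}
v(t)=e^{it}\Big(\cos(t\omega)v_0+\frac{\sin t\omega}{\omega}(v_1-iv_0)\Big)+\int_0^te^{i(t-s)}\frac{\sin(t-s)\omega}{\omega}F(s)\,ds .
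\end{equation}
The free flow is unitary on $\cH$ and uniformly bounded on $\cK$.

\begin{lem}\label{lin}
Let $\mathcal Lv=F$ on $I\ni t_0$, and put $\Gamma=\|\vec v(t_0)\|_\cK+\|F\|_{\cN(I)}$. For $0<M\le1$ and any ball $B$ of radius $r$,
\begin{gather}
\sup_I\|\vec v\|_\cK+\|v\|_{S(I)}\lesssim\Gamma,\label{str}\\
\|v\|_{Z(I)}^5\lesssim\Gamma^4\sup_{t\in I,\,N}N^{-1/2}\|P_Nv(t)\|_\infty,\label{ref}\\
M^{1/2}\|\nabla P_{>M}Pv\|_{L^2(I\times B)}+\|P^\perp v\|_{L^2(I\times B)}\lesssim r^{1/2}\Gamma.\label{ls}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{duh} and Minkowski's inequality, it suffices to bound the linear norms below for $v=e^{\pm it\omega}g$ by $\|\nabla g\|_2$. We use the Klein-Gordon Strichartz estimates \cite{GV,IMN}. At low frequency they are those of the Schr\"odinger equation, and give $\nabla Pv\in L^5L^{30/11}\cap L^4L^3$. At high frequency the pair $(5,30/11)$ costs $1/3$ of a derivative, and the wave estimates give $P^\perp v\in L^5L^{10}\cap L^4\dot B^{1/8}_{8,8}$. This proves \eqref{str}.

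For \eqref{ref}, note that $\dot W^{1,3}\subset\dot B^{1/8}_{24,24}$ and apply
\[
\|g\|_{5q/4}^5\lesssim\|g\|_{\dot B^{-1/2}_{\infty,\infty}}\|g\|_{\dot B^{1/8}_{q,q}}^4
\]
\cite[Theorem 2.42]{BCD} with $q=24$ and $q=8$.

For \eqref{ls}, split $\{|\xi|\gtrsim M\}$ into three regions on which $|\partial_{\xi_k}\lr\xi|\gtrsim M$, $k=1,2,3$. Plancherel's theorem in $t$ and the other two space variables gives an $L^\infty_{x_k}L^2$ bound with constant $M^{-1/2}$.
\end{proof}

\subsection{Variational estimates}
The sharp Sobolev inequality reads $\|g\|_6^6\le\|\nabla g\|_2^6/\|\nabla W\|_2^4$. Hence $\|\nabla v\|_2=\|\nabla W\|_2$ implies $\cE\ge E_W$, and
\begin{equation}\label{coer}
\|\nabla v_0\|_2\le\|\nabla W\|_2\quad\Longrightarrow\quad\cE(v_0,v_1)\ge\tfrac13\|(v_0,v_1)\|_\cH^2 .
\end{equation}
We need coercivity in each direction separately.

\begin{lem}\label{dir}
Let $J(g)\le E_*<E_W$ and $\|\nabla g\|_2<\|\nabla W\|_2$. For each unit vector $e$,
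\[
\tfrac13\|g\|_6^6\le(E_*/E_W)^2\|\partial_eg\|_2^2 .
\]
\end{lem}

\begin{proof}
Put $G=\|\nabla W\|_2^2$, $\alpha G=\|\partial_eg\|_2^2$ and $(\alpha+\beta)G=\|\nabla g\|_2^2$. Stretching $g$ in the direction $e$ and optimizing the Sobolev inequality gives $\|g\|_6^6\le\frac{27}4\alpha\beta^2G$. Thus
\[
2J(g)/G\ge\beta+\alpha(1-\tfrac94\beta^2).
\]
If $\beta=\frac23+s$ with $s>0$, then $\alpha<\frac13-s$, and the right side is at least $\frac23+\frac94s^2$. This contradicts $J(g)<G/3$. Hence $\beta\le\frac23$, and the same inequality gives $\beta\le\frac23E_*/E_W$. The claim follows.
\end{proof}

\subsection{Local conservation laws}
For a solution of $\mathcal Lv=F$ put
\[
\rho=|v|^2-\Im(\bar vv_t),\quad j=\Im(\bar v\nabla v),\quad p=j-\Re(\bar v_t\nabla v),\quad\sigma=\Re(\bar vv_t).
\]
For a vector field $X(x)$ put $V_X=\int(X\cdot p-\frac12\sigma\dv X)\,dx$. Direct calculation gives
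\begin{gather}
\partial_t\rho+\dv j=-\Im(\bar vF),\label{ch}\\
V_X'=\int\Big\{\partial_kX_l\Re(\partial_kv\,\partial_l\bar v)-\tfrac14|v|^2\Delta\dv X-\Re\bar F\big(X\cdot\nabla v+\tfrac12v\dv X\big)\Big\}dx.\label{vir}
\end{gather}
By regularization, these hold when $\vec v\in C(H^1\times L^2)$, $F\in L^1_{loc}L^2$, and $X$ is bounded with all its derivatives. For $F=f(v)$, the last term in \eqref{vir} contributes $-\frac13\int|v|^6\dv X$. The identity \eqref{vir} also holds for the wave equation if $j$ is omitted from $p$.

\section{Local theory}

Split each factor of a quintic monomial by $P$ and $P^\perp$. If all five factors are low, we estimate the gradient of the product in $L^2$, using $\frac{11}{30}+\frac4{30}=\frac12$. If $k\ge1$ factors are high, we estimate the product itself in $L^2$. We then place the low factors in $L^{30}$ and the high ones in $L^{30k/(10+k)}$, an exponent between $30/11$ and $10$. This gives
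\begin{equation}\label{quin}
\|v_1\cdots v_5\|_\cN\lesssim\prod_k\|v_k\|_S,\qquad\|f(v)\|_\cN\lesssim\|v\|_Z^4\|v\|_S .
\end{equation}
For the second bound we used $|f(v)-f(Pv)|\lesssim|P^\perp v||Pv|^4+|P^\perp v|^5$. The standard contraction and subdivision arguments, based on \eqref{str} and \eqref{quin}, yield the following.

\begin{prop}\label{lwp}
Data in $\cK$ determine a unique maximal solution of \eqref{V} with locally finite $S$-norm. At a finite end of the lifespan the $S$-norm diverges. Small data give global solutions with small $S$-norm.

Moreover, let $\mathcal L\tilde v=f(\tilde v)+\mathsf e$ on $I\ni t_0$, with $\|\tilde v\|_{S(I)}\le L$ and
\[
\|\vec v(t_0)-\vec{\tilde v}(t_0)\|_\cK+\|\mathsf e\|_{\cN(I)}\le\eps\le\eps_0(L).
\]
Then $v$ exists on $I$, and $\|v-\tilde v\|_{S(I)}+\sup_I\|\vec v-\vec{\tilde v}\|_\cK\le C(L)\eps$.
\end{prop}

We refer to the second part as stability. On bounded intervals $v\in L^5L^{10}$, so $f(v)\in L^1L^2$. Hence the flow preserves $\cH$ and $H^1\times L^2$, and is continuous in these spaces. It conserves $\cE$ on $\cH$, and it conserves $Q=\int\rho$ and the momentum $\int p$ on $H^1\times L^2$. In particular, $\cA(E_*)$ is invariant for $E_*<E_W$.

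\begin{lem}\label{conc}
There are $L_0,\eta_0>0$ with the following property. If a solution in $\cA(E_*)$, $E_*<E_W$, has $\|v\|_{S(I)}=L_0$, then $N^{-1/2}|P_Nv(t,x)|\ge\eta_0$ for some $t\in I$, $x$ and $N$.
\end{lem}

\begin{proof}
By \eqref{coer}, \eqref{str} and \eqref{quin}, $\|v\|_S\le C_0(1+\|v\|_Z^4\|v\|_S)$. With $L_0=2C_0$ we get $\|v\|_Z^4\ge1/L_0$. Now apply \eqref{ref}.
\end{proof}

\section{Embedding the Schr\"odinger and wave equations}

We use the following two theorems on the limit equations.

\begin{thm}[Su-Zhao \cite{SZ}]\label{nls}
Let $\phi\in\dot H^1(\R^3)$, $J(\phi)<E_W$ and $\|\nabla\phi\|_2<\|\nabla W\|_2$. Then the solution of $2iw_t+\Delta w+f(w)=0$, $w(0)=\phi$, is global and scatters in $\dot H^1$ as $t\to\pm\infty$.
\end{thm}

By the standard local theory, this solution satisfies $\nabla w\in L^5(\R;L^{30/11})$.

\begin{thm}\label{wave}
For complex data in $\cA(E_*)$, $E_*<E_W$, the solution of $w_{tt}-\Delta w=f(w)$ is global, belongs to $L^5(\R;L^{10})$, and scatters in $\cH$.
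\end{thm}

For real data this is the theorem of \cite{KM2}. The complex case is proved in \S\ref{S:wave}.

Let $\lambda_n\to0$, $\lambda_n\equiv1$ or $\lambda_n\to\infty$. Put $\tau_n=\lambda_n$ in the first two cases and $\tau_n=\lambda_n^2$ in the third. Define
\begin{gather*}
\mathcal S_n\Psi(t,x)=\lambda_n^{-1/2}\Psi(t/\tau_n,x/\lambda_n),\\
\mathcal D_n(\phi_0,\phi_1)=\big(\lambda_n^{-1/2}\phi_0(\cdot/\lambda_n),\ \lambda_n^{-3/2}\phi_1(\cdot/\lambda_n)\big).
\end{gather*}
The map $\mathcal D_n$ is unitary on $\cH$ and preserves $\cE$. The function $\mathcal S_nw$ solves \eqref{V} exactly when
\begin{align}
w_{tt}-2i\lambda_nw_t-\Delta w&=f(w)\qquad(\tau_n=\lambda_n),\label{rw}\\
\lambda_n^{-2}w_{tt}-2iw_t-\Delta w&=f(w)\qquad(\tau_n=\lambda_n^2).\label{rs}
\end{align}

\begin{prop}\label{emb}
Let $\phi\in\cA(E_*)$ with $E_*<E_W$. Assume that $\lambda_n\to0$, or that $\lambda_n\to\infty$ and $\phi_1=0$. For large $n$, the solution $U_n$ with data $\mathcal D_n\phi$ is global and bounded in $S(\R)$. For each $\eps>0$ there is $\Psi\in C_c^\infty(\R^{1+3})$ such that
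\begin{equation}\label{app}
\limsup_{n\to\infty}\|U_n-\mathcal S_n\Psi\|_{S(\R)}<\eps .
\end{equation}
\end{prop}

\begin{proof}
Let $w$ be the solution from Theorem \ref{nls} or Theorem \ref{wave}, and let $T$ be large. We treat $|t|\le T\tau_n$ by stability and $|t|\ge T\tau_n$ by small data theory.

\emph{Case $\lambda_n\to\infty$.} Let $w^\kappa$ be a space-time mollification of $w$ with compact spatial Fourier support. It solves \eqref{rs} with the error
\[
\lambda_n^{-2}w^\kappa_{tt}+f(w)^\kappa-f(w^\kappa).
\]
The gradient of this error tends to $0$ in $L^1([-T,T];L^2)$ as $n\to\infty$ and then $\kappa\to0$. In the same limit, the data of $\mathcal S_nw^\kappa$ approach $\mathcal D_n\phi$ in $\cK$. For large $n$ we have $P^\perp\mathcal S_nw^\kappa=0$, so the $S$-norm is bounded by $\|\nabla w\|_{L^5L^{30/11}}$ up to a constant. By stability, $U_n$ is close to $\mathcal S_nw^\kappa$ on $|t|\le T\tau_n$.

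Choose $\psi$ with $\hat\psi\in C_c^\infty(\R^3\setminus0)$ close in $\dot H^1$ to the forward scattering state of $w$. The function $z_n=e^{-it(\omega-1)}[\lambda_n^{-1/2}\psi(\cdot/\lambda_n)]$ solves $\mathcal Lz_n=0$. Since $\lambda_n^2(\lr{\xi/\lambda_n}-1)\to|\xi|^2/2$, its data at $t=T\tau_n$ are close in $\cK$ to those of $U_n$ when $T$ and then $n$ are large. The dispersive estimate gives $\|z_n\|_{S([T\tau_n,\infty))}\lesssim_\psi T^{-1/5}$. So $U_n$ is small in $S([T\tau_n,\infty))$, and likewise for negative times.

Finally, take $\Psi$ supported in $|t|<T$ and close to $w$ in $L^5([-T,T];\dot W^{1,30/11})$. The $P^\perp$ part of $\mathcal S_n\Psi$ tends to zero in $S$, and \eqref{app} follows.

\emph{Case $\lambda_n\to0$.} Now $w$ solves \eqref{rw} with an error of size $O(T\lambda_n)$ in $L^1([-T,T];L^2)$. On $|t|\le T\tau_n$,
\[
\|\mathcal S_ng\|_S\lesssim\|g\|_{L^5L^{10}}+(T\lambda_n)^{1/5}\|\nabla g\|_{L^\infty L^2},
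\]
so stability applies. For later times we use the free solution $z_n$ with data $\mathcal D_n\psi$, where $\hat\psi\in C_c^\infty(\R^3\setminus0)^2$ and $\psi$ approximates the scattering data of $w$. By \eqref{duh}, at $t=T\tau_n$ it is close in $\cH$ to the rescaled free wave. For large $n$ we have $Pz_n=0$ and $\|z_n\|_{L^5L^{30/11}}\lesssim_\psi\lambda_n^{2/3}$. The wave-type dispersive estimate gives $\|z_n\|_{L^5([T\tau_n,\infty);L^{10})}\lesssim_\psi T^{-3/5}$. We conclude as before, taking $\Psi$ close to $w$ in $L^5L^{10}$.
\end{proof}

If $\lambda_n\equiv1$ and $U_n=U$ is a fixed solution in $S(\R)$, then \eqref{app} holds by density. The next lemma covers all three cases. Local smoothing is used as in Keraani \cite{Ker}.

\begin{lem}\label{dec}
Let $U_n$ be bounded in $S(\R)$ and approximable as in \eqref{app}. Let $R_n$ be global solutions of \eqref{V}, with $R_n$ bounded in $S(\R)$ and $\vec R_n$ bounded in $L^\infty\cH$. Assume that $\mathcal D_n^{-1}\vec R_n(0)\rightharpoonup0$ in $\cH$. If $\lambda_n\to\infty$, assume this only for the first component. Then
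\[
\|f(U_n+R_n)-f(U_n)-f(R_n)\|_{\cN(\R)}\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{quin} we may replace $U_n$ by $\mathcal S_n\Psi$. Write $R_n=\mathcal S_nr_n$, and let $B$ be a bounded space-time cylinder containing the support of $\Psi$.

Suppose first that $\tau_n=\lambda_n$. Then $r_n$ solves \eqref{rw}, and it is bounded in the energy space and in $L^5_{loc}L^{10}$. By Rellich's theorem and uniqueness for the limit equation with zero data, $r_n\to0$ in $L^2_{loc}$. By interpolation, $r_n\to0$ in $L^4L^8(B)$. The cross terms are $O(1_B(|r_n|+|r_n|^4))$, so they tend to $0$ in $L^1L^2$. This norm is invariant under the scaling and dominates $\cN$.

Now let $\lambda_n\to\infty$. Write $r_n=l_n+h_n$ with $l_n=P_{\le\lambda_n}r_n$. Rescaling the bounds on $R_n$ gives
\begin{equation}\label{rb}
\|\nabla l_n\|_{L^5L^{30/11}}+\lambda_n\|h_n\|_{L^5L^{30/11}}+\lambda_n^{1/5}\|h_n\|_{L^5L^{10}}\lesssim1 .
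\end{equation}
The function $r_n+\frac i2\lambda_n^{-2}\partial_tr_n$ differs from $r_n$ by $O(\lambda_n^{-1})$ in $L^2$. By \eqref{rs}, its time derivative is bounded in $\dot H^{-1}$. Thus $r_n$ has limit points in $C_{loc}(\R;L^2_{loc})$. Each of them solves the Schr\"odinger equation with zero data and lies in $L^5\dot W^{1,30/11}$, so it vanishes.

For fixed $K$, it follows that $\nabla P_{\le K}r_n\to0$ in $L^2(B)$. By \eqref{ls},
\[
\|\nabla P_{>K}l_n\|_{L^2(B)}\lesssim K^{-1/2},\qquad\lambda_n\|h_n\|_{L^2(B)}\lesssim\lambda_n^{-1/2}.
\]
Hence $g_n:=|\nabla l_n|+\lambda_n|h_n|\to0$ in $L^2(B)$. Interpolating with \eqref{rb}, we get
\[
\|g_n\|_{L^{40/11}L^{5/2}(B)}\to0,\qquad\|l_n\|_{L^4L^8(B)}\to0,\qquad\|h_n\|_{L^5L^8}\lesssim\lambda_n^{-11/40}.
\]
Write the cross terms as $F_1+F_2$ with $F_1=f(\Psi+l_n)-f(\Psi)-f(l_n)$. In the original variables, their $\cN$-norm is at most $\|\nabla F_1\|_{L^1L^2}+\lambda_n\|F_2\|_{L^1L^2}$. Moreover,
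\[
|\nabla F_1|+\lambda_n|F_2|\lesssim1_B\big(g_n(1+|l_n|^3)+|l_n|+|l_n|^4+\lambda_n|h_n|^4\big).
\]
Since $l_n$ is bounded in $L^5L^{30}$, each term tends to $0$ in $L^1L^2$.
\end{proof}

\section{Minimal non-scattering solutions}\label{S:min}

Let $\Lambda(E_*)$ be the supremum of $\|v\|_{S(I)}$ over all solutions in $\cA(E_*)$ on compact intervals $I$. It is finite for small $E_*$ by \eqref{coer}. Theorem \ref{unif} follows if $\Lambda(E_*)<\infty$ for all $E_*<E_W$. Until the end of \S\ref{S:rig} we suppose, to the contrary, that
\[
0<E_c:=\sup\{E_*<E_W:\Lambda(E_*)<\infty\}<E_W .
\]

\begin{prop}\label{PS}
Let $v_n$ be solutions on $I_n\ni0$ with data in $\cA(E_c+o(1))$. Assume that $\|v_n\|_{S(I_n)}\to\infty$ and $N_n^{-1/2}|P_{N_n}v_n(0,0)|\ge\eta_0$. Then a subsequence of $\vec v_n(0)$ converges in $\cH$.
\end{prop}

\begin{proof}
Along a subsequence, $N_n$ is constant or tends to $0$ or $\infty$. Put $\lambda_n=1$ in the first case and $\lambda_n=1/N_n$ otherwise. Let $\phi$ be a weak limit of $\mathcal D_n^{-1}\vec v_n(0)$. If $\lambda_n\to\infty$, replace $\phi_1$ by $0$. The concentration hypothesis gives $\phi_0\ne0$.

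Put $\varrho_n=\vec v_n(0)-\mathcal D_n\phi$. By weak convergence and the Brezis-Lieb lemma,
\[
\|\vec v_n(0)\|_\cH^2=\|\phi\|_\cH^2+\|\varrho_n\|_\cH^2+o(1),\qquad\cE(\vec v_n(0))=\cE(\phi)+\cE(\varrho_n)+o(1).
\]
By \eqref{coer}, the left side of the first identity is at most $3E_c+o(1)<\|\nabla W\|_2^2$. So \eqref{coer} applies to $\phi$ and to $\varrho_n$. It follows that $\phi\in\cA(E_c)$ and $\varrho_n\in\cA(E_c-\delta)$ for some $\delta>0$. The solutions $R_n$ with data $\varrho_n$ are therefore global and bounded in $S(\R)$.

Suppose that $\lambda_n\not\equiv1$, or that $\varrho_n$ does not tend to $0$ in $\cH$. Then the solutions $U_n$ with data $\mathcal D_n\phi$ are also bounded in $S(\R)$ and satisfy \eqref{app}. This follows from Proposition \ref{emb} if $\lambda_n\not\equiv1$, and from $\cE(\phi)<E_c$ otherwise. By Lemma \ref{dec}, $U_n+R_n$ is an approximate solution with the same data as $v_n$. Stability then bounds $\|v_n\|_{S(I_n)}$, which is a contradiction.
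\end{proof}

\begin{thm}\label{crit}
There are a nonzero global solution $v$ in $\cA(E_c)$ and a Lipschitz function $x(t)$ such that $\{\vec v(t,\cdot+x(t)):t\in\R\}$ is precompact in $\cH$.
\end{thm}

\begin{proof}
Take solutions in $\cA(E_c+1/n)$ whose $S$-norms tend to infinity. By Lemma \ref{conc} and translations, we may assume that they concentrate at $(0,0)$, and that their $S$-norms tend to infinity on both sides of $t=0$. Proposition \ref{PS} gives limiting data. By stability, the corresponding maximal solution $v$ has infinite $S$-norm in both time directions.

Divide its lifespan into consecutive intervals $I_k$, $k\in\mathbb Z$, with $\|v\|_{S(I_k)}=L_0$. Choose concentration points $(t_k,x_k)$ with $t_k\in I_k$. By Proposition \ref{PS}, the set $\{\vec v(t_k,\cdot+x_k)\}$ is precompact. Uniform local existence on this set gives $t_{k+2}-t_k\gtrsim1$, so $v$ is global.

We also have $t_{k+2}-t_k\lesssim1$. Otherwise, stability would show that a limit point of this set generates a solution with finite forward $S$-norm. By stability again, $v$ would have finite forward $S$-norm.

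By continuity of the flow, the set $\{\vec v(t,\cdot+x_k):k\in\mathbb Z,\ t\in[t_k,t_{k+2}]\}$ is precompact. Its closure does not contain $0$, because $\cE$ is conserved. This forces $|x_{k+2}-x_k|\lesssim1$. We define $x(t)$ by linear interpolation of the points $(t_{2k},x_{2k})$.
\end{proof}

Every point in the closure of this orbit generates a solution with the same properties. A solution that vanishes on an interval is zero, so compactness gives
\begin{equation}\label{low}
\inf_t\int_t^{t+1}\|v(s)\|_6^6\,ds>0 .
\end{equation}

\section{Finiteness of the charge}

In this section implicit constants may depend on $v$, but not on $t$ or on the parameters $R$ and $N$ below. Our aim is the following.

\begin{prop}\label{fin}
The solution in Theorem \ref{crit} can be chosen with $v(0)\in L^2$.
\end{prop}

\subsection{Decay at low frequencies}
The first step is a recurrence argument of the kind used by Killip and Visan \cite{KV10}.

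\begin{lem}\label{decay}
We have $\sup_t\|v(t)\|_5<\infty$, and $\sup_t\|P_Mv(t)\|_\infty\lesssim M$ for $M\le1$.
\end{lem}

\begin{proof}
Write $v_M=P_Mv$. Apply \eqref{duh} with data at a time $T\to\infty$. By compactness and dispersion, the free term of $v_M$ tends to $0$ in $L^\infty$. For $M\le1$, the kernel of $\omega^{-1}\sin(s\omega)$ at frequency $M$ is $O(\min(M^3,|s|^{-3/2}))$. Therefore
\begin{equation}\label{red}
\sup_t\|v_M\|_\infty\lesssim M\sup_t\|P_Mf(v)\|_1 .
\end{equation}

Put $A(M)=M^{-1/2}\sup_t\|v_M\|_\infty$. Given $\eta>0$, choose $M_0\le1$ with $\sup_t\|\nabla v_{\le M_0}\|_2\le\eta$. Then $A(M)\lesssim\eta$ for $M\le M_0/2$, and we consider such $M$. Since $\|v_{\le M}\|_8^4\lesssim\eta^3\|v_{\le M}\|_\infty$,
\[
M^{-1}\|\nabla f(v_{\le M})\|_1+\big\||v_{>M}||v_{\le M}|^4\big\|_1\lesssim M^{-1}\eta^3\|v_{\le M}\|_\infty .
\]
For $L\le M_0/2$, interpolation between $L^2$ and $L^\infty$ gives
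\[
\|v_L\|_5\lesssim\eta^{4/5}L^{-1/10}A(L)^{1/5},
\]
which we use to bound $\|v_{>M}\|_5^5$. Thus \eqref{red} implies
\begin{align*}
A(M)\lesssim{}&C(M_0)M^{1/2}+\eta^3\sum_{L\le M}\Big(\frac LM\Big)^{1/2}A(L)\\
&+\eta^4\Big(\sum_{M<L\le M_0/2}\Big(\frac ML\Big)^{1/10}A(L)^{1/5}\Big)^5 .
\end{align*}
The finite number $B_\eps=\sup_{M\le M_0/2}A(M)/(M^{1/3}+\eps)$ therefore satisfies $B_\eps\lesssim C(M_0)+\eta^3B_\eps$. Fix $\eta$ small and let $\eps\to0$. We get $A(M)\lesssim M^{1/3}$, and hence $\|v_M\|_5\lesssim M^{1/10}$. This proves the first claim. The second follows from \eqref{red}.
\end{proof}

\subsection{A weighted Sobolev inequality}
Put $b_1=\lr z^{-16/5}$ and
\[
a_1(z)=\frac1{8\pi}\int(|z-z'|-|z'|)\,b_1(z')\,dz' .
\]
Then $-\Delta\Delta a_1=b_1$, and the Hessian of $a_1$ is positive definite. Since $a_1$ is radial and $b_1\in L^1$, its tangential Hessian eigenvalue and $\Delta a_1$ are both comparable to $\lr z^{-1}$. Also $|\nabla a_1|\lesssim1$ and $|\nabla^3a_1|\lesssim\lr z^{-2}$.

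For $R\ge1$ let $a(z)=R^2a_1(z/R)$ and $b=-\Delta\Delta a$. Then
\begin{equation}\label{wt}
\begin{gathered}
|\nabla a|\lesssim R,\qquad|\nabla^2a|\lesssim\Delta a\sim\lr{z/R}^{-1},\qquad|\nabla^3a|\lesssim R^{-1}\lr{z/R}^{-2},\\
|\nabla\Delta a|^2\lesssim b\le|z|^{-2},\qquad\|b\|_1\lesssim R .
\end{gathered}
\end{equation}
For real $g$, with the weights evaluated at $x-y$, define
\[
\mathcal Q_y(g)=\int\big(a_{kl}\partial_kg\,\partial_lg+\tfrac14bg^2\big)dx,\qquad\mathcal P_y(g)=\frac13\int g^6\Delta a\,dx .
\]

\begin{lem}\label{wsob}
There is $c\in(0,1)$ with the following property. For each $\eta>0$, if $R$ is large and $N$ is small, then $g=|P_{>N}v(t)|$ satisfies
\[
\mathcal Q_y(g)-(1+c)\mathcal P_y(g)\ge c\,(\|v(t)\|_6^6-\eta)\,\Delta a(x(t)-y)
\]
for all $t$ and $y$.
\end{lem}

\begin{proof}
Let $\delta>0$ be small. By compactness, there is $R_0$ such that for small $N$ we can use a smooth cutoff to write $g=g_1+g_2$ as follows. Both parts are nonnegative, $g_1$ is supported in $B=B(x(t),R_0)$, and $\|\nabla g_2\|_2\le\delta$. We may also assume that $\|\nabla P_{\le N}v\|_2\le\delta$.

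Put $A=\nabla^2a(x(t)-y)$ and $w=\operatorname{tr}A$. On $B$ we have $\nabla^2a(x-y)=A+O(R_0/R)w$. The mixed terms in $g_1,g_2$ are supported in $B$. Hence $\mathcal Q_y(g)-(1+c)\mathcal P_y(g)$ is at least
\begin{multline*}
\int\Big(A_{kl}\partial_kg_1\partial_lg_1-\frac{1+c}3wg_1^6\Big)dx\\
+\big[\mathcal Q_y(g_2)-2\mathcal P_y(g_2)\big]-C\Big(\delta+\frac{R_0}R\Big)w .
\end{multline*}
We have $\|\nabla g_1\|_2\le\|\nabla v\|_2+O(\delta)$ and $\|g_1\|_6=\|v\|_6+O(\delta)$. So Lemma \ref{dir} applies to $g_1$ with $E_*=(E_c+E_W)/2$. We use it in each eigendirection of $A$. For $c$ depending only on $E_c$, the first integral is then at least $cw\|g_1\|_6^6$.

It remains to show that the bracket is nonnegative. Let $D$ be the ball $|x-y|\le r=R$, or one of the shells $r/2\le|x-y|\le r=2^kR$ with $k\ge1$. Let $X$ be the integral over $D$ of the squared tangential gradient of $g_2$; on the ball we take the full gradient. Let $Y=r^{-2}\int_Dg_2^2$.

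The inequality $\|g\|_6^3\lesssim\prod_k\|\partial_kg\|_2$, used in polar coordinates on the shells, and Hardy's inequality give
\[
\int_Dg_2^6\lesssim\delta^2(X+Y)^2\lesssim\delta^2(X+Y^2).
\]
By Lemma \ref{decay} and H\"older's inequality, $Y\lesssim r^{-1/5}$. Thus $D$ contributes at most $C\delta^2\frac Rr(X+r^{-1/5}Y)$ to $\mathcal P_y(g_2)$. It contributes at least $C^{-1}\frac Rr(X+(R/r)^{1/5}Y)$ to $\mathcal Q_y(g_2)$. Summing over $D$ completes the proof.
\end{proof}

\subsection{The interaction Morawetz estimate}

\begin{proof}[Proof of Proposition \ref{fin}]
Let $N\le1$, $h=P_{>N}v$, $\ell=v-h$ and $q=P_{\le N}f(v)$. Then
\[
\mathcal Lh=f(h)+\mathcal R,\qquad\mathcal R=f(v)-f(h)-q .
\]
By compactness, $\theta(N):=N(1+\sup_t\|h\|_2)\to0$ as $N\to0$. In this proof, $\rho,j,p,\sigma$ are the densities of $h$. We have
\begin{equation}\label{size}
\|\rho\|_1\lesssim\theta^2N^{-2},\qquad\|p\|_1+\|\sigma\|_1\lesssim\theta N^{-1}.
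\end{equation}
Let $V(y)$ be $V_X$ for $X=\nabla a(\cdot-y)$, and put $\mathcal I=\int\rho(y)V(y)\,dy$. For fixed $R$ and $N$, this is bounded in time. By \eqref{ch} and \eqref{vir}, $\mathcal I'=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\iint a_{kl}\big[\rho(y)\Re(\partial_kh\,\partial_l\bar h)(x)-j_k(y)p_l(x)\big],\\
T_2&=\iint\rho(y)\big[\tfrac14b|h|^2-\tfrac13|h|^6\Delta a\big](x),\qquad T_3=\frac12\iint j(y)\cdot\nabla\Delta a\;\sigma(x),\\
T_4&=-\iint\rho(y)\Re\big[\bar{\mathcal R}(\nabla a\cdot\nabla h+\tfrac12h\Delta a)\big](x)-\int\Im(\bar h\mathcal R)V\,dy .
\end{align*}

\emph{Step 1: the main terms.} Fix $x,y$, and let $\partial$ be the derivative in an eigendirection of $\nabla^2a(x-y)$. Subscripts $x,y$ denote evaluation, $\dot h=h_t$, and $j$ is the component in this direction. Put $\kappa=\Im(\bar h\dot h)$. Since $a$ is even, we may exchange $x$ and $y$ in individual terms. The bracket in $T_1$ can then be replaced by $G_1+G_2$, where
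\begin{align*}
G_1&=\tfrac12\big(|h_y|^2|\partial h_x|^2+|h_x|^2|\partial h_y|^2\big)-j_xj_y,\\
G_2&=j_y\Re(\bar{\dot h}_x\partial h_x)-\kappa_x|\partial h_y|^2 .
\end{align*}
Set $Z_1=\bar h_y\partial h_x+h_x\partial\bar h_y$ and $Z_2=h_y\partial h_x-h_x\partial h_y$. Then
\[
G_1=\tfrac14(|Z_1|^2+|Z_2|^2),\qquad j_y\partial h_x=\tfrac1{2i}(Z_1\partial h_y-Z_2\partial\bar h_y)+ih_x|\partial h_y|^2 .
\]
The last term cancels the $\kappa_x$ term in $G_2$. Consequently, for any $\eps>0$,
\[
|G_2|\le\eps G_1+C_\eps|\dot h_x|^2|\partial h_y|^2 .
\]
With $g=|h|$ we also have $G_1\ge\frac12(g_y^2(\partial g_x)^2+g_x^2(\partial g_y)^2)$. Since $|\nabla^2a|\lesssim1$, we obtain
\[
T_1\ge(1-\eps)\iint g(y)^2a_{kl}\,\partial_kg\,\partial_lg(x)-C_\eps .
\]

In $T_2$ we use $|\rho-g^2|\le\eps g^2+C_\eps|\dot h|^2$. The term containing $|\dot h|^2$ is $O_\eps(1)$ by \eqref{wt} and Hardy's inequality. Next, $|\nabla\Delta a|^2\lesssim b$ gives
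\[
|T_3|\le\frac\eps4\iint b\,g(x)^2g(y)^2+C_\eps\|\nabla h\|_2^2\|\dot h\|_2^2 .
\]
Fix $\eps$ so that $1+\eps\le(1-2\eps)(1+c)$. Lemma \ref{wsob} now gives
\begin{equation}\label{mainineq}
T_1+T_2+T_3\ge c'(\|v\|_6^6-\eta)\,m(t)-C,\qquad m(t):=\int|h(t,y)|^2\Delta a(x(t)-y)\,dy .
\end{equation}
Here $c'>0$ and $C$ are independent of $\eta$, $R$ and $N$.

\emph{Step 2: the truncation errors.} We claim that $|T_4|\lesssim R\theta$ for small $N$. By Lemma \ref{decay},
\[
\|\ell\|_\infty\lesssim N,\qquad\|\nabla\ell\|_\infty\lesssim N^2,\qquad\big\||\ell|(|h|+|\ell|)^5\big\|_1\lesssim N .
\]

Consider first the part $f(v)-f(h)$ of $\mathcal R$. Its contribution to the second integral in $T_4$ is $O(N\sup|V|)=O(R\theta)$. In the first integral we use
\[
\Re\big[(f(v)-f(h))\nabla\bar h\big]=\tfrac16\nabla(|v|^6-|h|^6)-\Re\big[f(v)\nabla\bar\ell\big]
\]
and integrate by parts. The result is bounded by a constant times
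\[
RN^2\|\rho\|_1+N\big\||\rho|*\Delta a\big\|_\infty .
\]
By Hardy's inequality, $\||\rho|*\Delta a\|_\infty\lesssim R\|h\|_2\lesssim R\theta/N$. So this contribution is also $O(R\theta)$.

For the part $q$, we have $\|\nabla^kq\|_1\lesssim N^k$ and $\|\nabla^kq\|_\infty\lesssim N^{3+k}$. Hence
\[
\int|\nabla^kq(x)||x-y|^{-s}dx\lesssim N^{k+s}\qquad(s=0,1,2).
\]
Lemma \ref{decay} and Bernstein's inequality give $\|\Delta^{-1}h\|_\infty\lesssim N^{-1}$. Write $h=\Delta\Delta^{-1}h$, integrate by parts twice, and use \eqref{wt}. Uniformly in the center of the weight, we get
\[
\Big|\int\bar hq\nabla a\Big|\lesssim RN,\qquad\Big|\int\bar hq\Delta a\Big|+\Big|\int\bar h\nabla q\cdot\nabla a\Big|\lesssim RN^2 .
\]
In the first integral of $T_4$ we move $\nabla$ off $h$ and apply the second bound. In the second integral we integrate in $y$ first. By \eqref{size}, the total is
\[
O\big(RN^2\|\rho\|_1+RN(\|p\|_1+\|\sigma\|_1)\big)=O(R\theta).
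\]

\emph{Step 3: conclusion.} Since $x(t)$ is Lipschitz, $|m'|\lesssim m+1$. So the values of $m+1$ on any unit interval are comparable, uniformly in $R$ and $N$. By \eqref{low}, we can fix $\eta$ so that \eqref{mainineq} and Step 2 give
\[
\mathcal I(k+1)-\mathcal I(k)\ge c''m(k)-C\qquad(k\in\mathbb Z)
\]
whenever $R$ is large and $R\theta(N)\le1$. Since $\mathcal I$ is bounded, $m(k)\lesssim1$ for some $k=k(R,N)$. Take $N\le R^{-3/2}$ as well. Then $\|\ell\|_\infty\lesssim N$ gives
\[
\int_{|x-x(k)|\le R}|v(k,x)|^2dx\lesssim1
\]
with a constant independent of $R$. As $R\to\infty$, any limit point of $\vec v(k,\cdot+x(k))$ has its first component in $L^2$. It generates the required solution.
\end{proof}

\section{Exclusion of the minimal solution}\label{S:rig}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $v$ be as in Proposition \ref{fin}. Conservation of $Q=\|v\|_2^2-\Im\int\bar vv_t$ shows that $\|v(t)\|_2$ is bounded. Choose a unit vector $e$ orthogonal to the conserved momentum $\int p$. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball, and put
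\[
X=(e\cdot z)\chi(z/R)\,e,\qquad z=x-x(t).
\]
We use \eqref{vir} and add the terms from $\partial_tX$. The main additional term is $-(x'\cdot e)\int p\cdot e$, which vanishes. Thus
\begin{equation}\label{tv}
\begin{aligned}
\frac d{dt}V_X={}&\|\partial_ev\|_2^2-\tfrac13\|v\|_6^6\\
&+O\Big(\int_{|z|\ge R}\Big\{|\nabla v|^2+|v_t|^2+|v|^6+\frac{|v|^2}{|z|^2}+|p|\Big\}dx\Big).
\end{aligned}
\end{equation}
Since $|p|\le(|v|+|v_t|)|\nabla v|$, compactness and the $L^2$ bound make the error uniformly small for large $R$. By Lemma \ref{dir} and \eqref{low}, $V_X$ grows linearly in time. But $|V_X|\lesssim R$. This contradiction shows that $\Lambda(E_*)<\infty$ for all $E_*<E_W$. Global existence follows from Proposition \ref{lwp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Replacing $u$ by $\bar u$ if necessary, we may assume $Q\ge0$. Then $\cE=E-|Q|$, so global existence and the bound follow from Theorem \ref{unif}. We also have $\|u\|_{S(\R)}<\infty$. On any interval,
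\[
\|f(u)\|_{L^1L^2}\lesssim\|u\|_Z^4\|Pu\|_{L^5L^{30/11}}+\|u\|_S^5 .
\]
By the Strichartz estimate, $\|Pu\|_{L^5L^{30/11}}$ is bounded by the $H^1\times L^2$ norm of the data plus $\|f(u)\|_{L^1L^2}$. Dividing $\R$ into finitely many intervals on which $\|u\|_Z$ is small, we obtain $f(u)\in L^1(\R;L^2)$. This implies scattering in $H^1\times L^2$.
\end{proof}

\section{The complex-valued wave equation}\label{S:wave}

\begin{proof}[Proof of Theorem \ref{wave}]
Suppose that the theorem fails. We repeat \S\ref{S:min} for the wave equation, with $L^5L^{10}$, $L^1L^2$ and $\cH$ in place of $S$, $\cN$ and $\cK$. Scaling is now a symmetry. After rescaling each concentration point to unit frequency, only the case $\lambda_n\equiv1$ of Lemma \ref{dec} is needed, and Proposition \ref{emb} is not used.

We obtain a nonzero maximal solution $w$ in $\cA(E_*)$, for some $E_*<E_W$, and points $(t_k,x_k)$ with scales $\lambda_k$. They satisfy
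\[
t_{k+2}-t_k\sim\lambda_k\sim\lambda_{k+2},\qquad|x_{k+2}-x_k|\lesssim\lambda_k .
\]
Linear interpolation gives Lipschitz functions $\lambda(t)$ and $x(t)$. The orbit, translated by $x(t)$ and rescaled by $\lambda(t)$, is precompact in $\cH$. As in \eqref{low}, $\int_{t_k}^{t_{k+2}}\|w\|_6^6\,dt\gtrsim\lambda_k$. At a finite end of the lifespan, $\lambda(t)\to0$.

\emph{Step 1: self-similarity.} The momentum is finite and conserved. We apply \eqref{tv} on $[s,t]$ with $R=K\sup_{[s,t]}\lambda$, where $K$ is a large fixed constant. Then $R\lesssim K(\lambda(s)+t-s)$, and
\[
V_X(t)-V_X(s)\ge c(t-s)-C(\lambda(s)+\lambda(t)).
\]
By compactness, $|V_X(t')|\le\eps R+C_\eps\lambda(t')$ for any $\eps>0$ and $t'\in[s,t]$. Taking $\eps\ll1/K$, we get
\[
t-s\lesssim\lambda(s)+\lambda(t).
\]
If $w$ is global forward, it follows that $\lambda(t)\sim t$ and $|x(t)|\lesssim t$ as $t\to\infty$. Otherwise, after a time reversal and translations, the same holds as $t\to0+$.

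Pass to a limit of $\mu^{1/2}w(\mu t,\mu x)$ as $\mu\to\infty$ or $\mu\to0$, respectively. This gives a nonzero solution on $(0,\infty)$, again denoted by $w$, whose orbit rescaled by $t$ is precompact. Small data theory and finite speed of propagation, applied from times $t_0\to0$, show that $w(t)$ is supported in $|x|\le t$.

\emph{Step 2: a stationary limit.} Put $\Phi(s,y)=e^{s/2}w(e^s,e^sy)$ and $A=I-y\otimes y$. Then
\[
\Phi_{ss}-2y\cdot\nabla\Phi_s-2\Phi_s-\dv(A\nabla\Phi)-y\cdot\nabla\Phi+\tfrac34\Phi=f(\Phi).
\]
Let $\psi=(1+\delta-|y|^2)^{-1/2}$ with $0<\delta\le1$. Multiplying by $\psi\bar\Phi_s$ gives
\begin{align*}
&\frac d{ds}\int\psi\Big(\frac{|\Phi_s|^2+A\nabla\Phi\cdot\nabla\bar\Phi}2+\frac38|\Phi|^2-\frac16|\Phi|^6\Big)dy\\
&\qquad=\int\psi^3\big(-(1+\delta)|\Phi_s|^2+\delta\Re(\bar\Phi_s\,y\cdot\nabla\Phi)\big)dy\le-c\|\Phi_s\|_2^2+C\delta^{1/2}.
\end{align*}
For fixed $\delta$, the differentiated quantity is bounded. Since $\delta$ is arbitrary, the long-time mean of $\|\Phi_s\|_2^2$ is zero. By compactness, a sequence of translates in $s$ converges to a nonzero solution $\Phi(y)$ independent of $s$. It lies in $H^1_0(\{|y|<1\})\cap L^{10}$, because the corresponding wave is locally in $L^5L^{10}$.

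\emph{Step 3: unique continuation.} Identify the unit ball with the upper hemisphere of $S^3$ by $\zeta=(1-|y|^2)^{1/2}$. The volume form is $dy/\zeta$, and the equation becomes
\[
-\Delta_{S^3}\Phi+\tfrac34\Phi=f(\Phi).
\]
Hardy's inequality gives $\int|\Phi|^2\zeta^{-4}dy<\infty$. By H\"older's inequality, this has two consequences:
\[
\int|\Phi|^6\frac{dy}\zeta\le\Big(\int\frac{|\Phi|^2}{\zeta^4}dy\Big)^{1/4}\Big(\int|\Phi|^{22/3}dy\Big)^{3/4}<\infty,\qquad\eps^{-2}\int_{\zeta<\eps}|\Phi|\frac{dy}\zeta\to0 .
\]
A cutoff at $\zeta\sim\eps$ then shows that the extension of $\Phi$ by zero solves the equation on $S^3$ in distributions.

Stereographic projection gives a compactly supported solution of $-\Delta\Psi=|\Psi|^4\Psi$ in $L^6(\R^3)\cap W^{2,6/5}(\R^3)$. Its real and imaginary parts solve a linear equation with a potential in $L^{3/2}$. By the theorem of Jerison and Kenig \cite{JK}, a $W^{2,6/5}_{loc}$ solution of such an equation that vanishes on an open set is zero. Hence $\Phi=0$, a contradiction.
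\end{proof}

\section{Finite time blowup}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We may assume $Q\ge0$. By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to exclude a solution on $[0,\infty)$. By continuity, $\|\nabla u(t)\|_2>\|\nabla W\|_2$ for all $t$. Hence
\begin{equation}\label{neg}
\|\nabla u\|_2^2-\|u\|_6^6=6\cE-2\|\nabla u\|_2^2-3\|v_t\|_2^2\le-\delta,\qquad\delta:=6(E_W-\cE)>0 .
\end{equation}

Let $\mathfrak e$ be the energy density. For a bounded smooth weight $\psi\ge0$, put $Y=\int\psi|u|^2$ and $I=\int\psi\mathfrak e$. Then
\[
Y''=\int\psi\,(8|u_t|^2+4|\nabla u|^2+4|u|^2)-12I+\int|u|^2\Delta\psi .
\]
By the Cauchy-Schwarz inequality, wherever $Y>0$ and $2Y-12I+\int|u|^2\Delta\psi\ge0$, we have
\begin{equation}\label{lev}
Y''\ge2(Y')^2/Y+2Y,\qquad\text{that is,}\qquad(1/Y)''\le-2/Y .
\end{equation}
By Sturm comparison, this cannot hold on an interval longer than $\pi/\sqrt2$.

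Take $\psi=1$ first. Each component of $\{t:\|u\|_2^2>6|E|\}$ is then bounded, and $\|u\|_2^2$ is convex on it. Thus $\|u(t)\|_2$ is bounded.

Next, given $\eps>0$, small data theory and finite speed of propagation provide $R_0$ such that
\[
\sup_{t\ge0}\int_{|x|\ge R_0+t}(|\nabla u|^2+|u|^2+|u|^6)\,dx\le\eps .
\]
For large $T$, take $L=R_0+T$ and $\psi=L^2\vartheta(x/L)$. Here $0\le\vartheta\in C_c^\infty$ equals $|x|^2$ on the unit ball. The function $H=I-\frac14\int|u|^2\Delta\psi$ satisfies $H'=V_{\nabla\psi}$. By \eqref{vir} and \eqref{neg},
\[
H''\le-2\delta+C\eps\le-\delta\qquad\text{on }[0,T],
\]
provided $\eps$ is small. Dominated convergence gives $H(0)=o(T^2)$ and $H'(0)=o(T)$ as $T\to\infty$. Since $\|u\|_2$ is bounded, $I\le-\delta T^2/9$ on $[T/2,T]$ for large $T$.

On this interval $Y$ is strictly convex, so it vanishes at most once. Thus \eqref{lev} holds on a subinterval of length $T/4$. This is impossible for large $T$.
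\end{proof}

\end{document}
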